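\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kbar}{{\bar K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mproblem}[theorem]{Main Problem}
\newtheorem{problem}[theorem]{Problem}
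\newtheorem{setup}[theorem]{Setup}

\title{Polygonal curves and low degree points over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d$ be the least degree in which a curve $X$ potentially has infinitely many points. Over a number field, $X$ has gonality at most $2d$, and if its genus is large then infinitely many of these points are pulled back along a covering. Over a function field both statements fail, even if coverings of isotrivial curves are allowed, and we find what replaces them. In every characteristic, $X$ has a map of degree $d^{4+o(1)}$ onto an isotrivial curve, and degree $d^2$ can be necessary. If the characteristic is zero or large compared to $d$, then in large genus there is exactly one new source of low degree points: the polygonal construction of Prym theory, applied to a constant covering. We also prove a sharp genus bound, valid over every infinite finitely generated field, in terms of $d$ and the isotrivial part of the Jacobian. When that part has dimension at most one, we extend the classification of Kadets and Vogt for $d\leqslant 5$ to all characteristics.
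\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a \defi{nice} (smooth, projective, geometrically integral) curve over a field $K$. As in \cite{KV}, let $\delta(X/K)$ be the set of degrees in which $X$ has infinitely many closed points, and let $\wp(X/K)$ be the union of the sets $\delta(X/L)$ over all finite extensions $L/K$. The minimum potential density degree
\[\mu(X):=\min\wp(X/K)\]
depends only on $X_\Kbar$. A covering $\phi\colon X_\Kbar\to Y$ gives $\mu(X)\leqslant\deg\phi\cdot\mu(Y)$. We call $X$ \defi{geometrically $d$-minimal} if $\mu(X)=d$ and this inequality is strict for every covering of degree at least $2$.

Over a number field, two general theorems control $\mu$. The geometric gonality of $X$ is at most $2\mu(X)$ \cite{AH,Frey}, and the genus of a geometrically $d$-minimal curve is bounded in terms of $d$ \cite{KV}.

In this paper a \defi{function field} is a finitely generated transcendental extension $K$ of a field $k_0$ that is either finite, or algebraically closed of characteristic $0$. Let $p\geqslant0$ be the characteristic and let $k\subset\Kbar$ be the algebraic closure of $k_0$. A variety over $\Kbar$ is \defi{constant} if it can be defined over $k$. A constant curve $B$ has $\mu(B)=1$ whatever its genus. Thus every diagram of coverings $B\leftarrow Z\to X_\Kbar$ produces infinitely many points of bounded degree on $X$. The known analogues of the two theorems above exclude such diagrams by hypothesis, and our aim is to remove that hypothesis.

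\begin{mproblem}
Describe all curves $X$ over a function field with $\mu(X)=d$.
\end{mproblem}

The following construction has no counterpart over number fields. Let $\psi\colon B\to B_0$ be a degree $d$ covering defined over $k$, where $B_0$ has genus $0$ or $1$. Let $\gamma$ be an involution of $B_0$ that is not defined over $k$. When the curve
\[\{b+b'\in\Sym^2B:\ \psi(b')=\gamma\psi(b)\}\]
is irreducible, we denote its normalization by $X(\psi,\gamma)$. Each $b\in B$ lies in $d$ of these pairs, so $\mu(X(\psi,\gamma))\leqslant d$. In prime degree and large genus, nothing else is new. Throughout, put
\[\lambda:=\log_2(2d),\qquad G(d):=2^{20}d^{16}\lambda^{10}.\]

\begin{theorem}\label{thm:prime}
Let $X$ be a nice curve over a function field such that $d=\mu(X)$ is prime. Suppose that $p=0$ or $p>16d^3\lambda^2$, and that $X$ has genus greater than $G(d)$. Then $X_\Kbar$ is a degree $d$ cover of an elliptic curve or of a constant curve, or $X_\Kbar\simeq X(\psi,\gamma)$ with $\deg\psi=d$.
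\end{theorem}

For general $d$, pairs are replaced by $\nu$-tuples. Given a covering $B\to B_0$ of degree $m\geqslant2$ defined over $k$, and a curve $Y\subset\Sym^\nu B_0$ of degree $d_0$, the preimage of $Y$ in $\Sym^\nu B$ has degree $m^{\nu-1}d_0$. We call the resulting curves \defi{polygonal}; see Definition \ref{def:polygonal}. Our main result is the following.

\begin{theorem}\label{thm:structure}
Let $X$ be a nice curve over a function field with $\mu(X)=d\geqslant2$. Suppose that $p=0$ or $p>16d^3\lambda^2$. Then one of the following holds:
\begin{enumerate}
\item there is a covering $\phi\colon X_\Kbar\to Y$ of degree at least $2$ with $d=\deg\phi\cdot\mu(Y)$;
\item $X_\Kbar$ is a polygonal curve of degree $d$, and the curves $B_0$ and $Y$ in its construction have geometric genus at most $G(d)$;
\item $X$ has genus at most $G(d)$.
\end{enumerate}
\end{theorem}

The other results need no assumption that $p$ is large. The first replaces the gonality bound of Abramovich--Harris and Frey.

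\begin{theorem}\label{thm:frey}
Let $X$ be a nice curve over a function field with $\mu(X)=d$. Then $X_\Kbar$ is a degree $d$ cover of a constant curve, or $\gon(X_\Kbar)\leqslant64d^4\lambda^4$.
\end{theorem}

In particular, $\mu(X)$ and the least degree of a map from $X_\Kbar$ onto a constant curve bound each other polynomially.

Let $\tau(X)$ be the dimension of the largest abelian subvariety of the Jacobian of $X_\Kbar$ that is isogenous to a constant abelian variety. If $K$ is finitely generated over $\mathbb{Q}$, set $\tau(X)=0$. The next theorem holds over the ground field itself.

\begin{theorem}\label{thm:genus}
Let $X$ be a nice curve of genus $g$ over an infinite finitely generated field $K$, and let $d=\min\delta(X/K)$. Then there is a covering $\phi\colon X\to Y$ over $K$ of degree at least $2$ with $d=\deg\phi\cdot\min\delta(Y/K)$, or
\[g\leqslant\frac{d(d-1)}2+1+d\cdot\max(\tau(X)-1,0).\]
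\end{theorem}

For number fields this gives the bound $d(d-1)/2+1$, which is proved in \cite{KV} under an additional hypothesis. The following examples show that Theorem \ref{thm:genus} is sharp, that case (2) of Theorem \ref{thm:structure} is needed for every $d$, and that the exponent in Theorem \ref{thm:frey} cannot be less than $2$.

\begin{theorem}\label{thm:examples}
Let $p$ be an odd prime and let $d\geqslant2$. There are geometrically $d$-minimal curves $X$ of arbitrarily large genus, defined over fields $\FF_{p^r}(t)$, such that $X_\Kbar$ has gonality $d^2$, covers no constant curve of positive genus, and has genus $d(d-1)/2+1+d(\tau(X)-1)$.
\end{theorem}

For $d=2$ these curves are not hyperelliptic, not bielliptic, and not double covers of isotrivial curves. So the expected analogue of the Harris--Silverman theorem \cite{HS} is false. Such behavior requires $\tau(X)\geqslant2$.

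\begin{theorem}\label{thm:small}
Let $X$ be a nice curve over a function field with $\tau(X)\leqslant1$ and $\mu(X)=d$.
\begin{enumerate}
\item If $X$ is geometrically $d$-minimal, then $X_\Kbar$ is birational to a Debarre--Fahlaoui curve or has genus at most $(d-1)(d-2)/2+2$.
\item If $d\leqslant5$, then $X_\Kbar$ is a degree $d$ cover of a curve of genus at most $1$, or $d\in\{4,5\}$ and $X_\Kbar$ is birational to a Debarre--Fahlaoui curve.
\end{enumerate}
\end{theorem}

The proofs of Theorems \ref{thm:structure} and \ref{thm:frey} start from a diagram $B\leftarrow Z\to X_\Kbar$ of least degree over $B$. It induces a self-correspondence of $B$, and minimality forces every component of this correspondence to move on the constant surface $B\times B$. Unless $X$ has small genus, this bounds the degree of $Z\to X_\Kbar$, and hence the gonality of $B$. A moving correspondence separates almost all branch points of a constant map $B\to\PP^1$ from one another, and this produces the polygonal structure.

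We do not prove Theorem \ref{thm:structure} in small characteristic, and we do not determine the best exponent in Theorem \ref{thm:frey}. See Section \ref{sec:questions}.

\subsection{Relation to previous work}
Over number fields, curves with small $\mu$ were classified by Harris--Silverman \cite{HS}, Abramovich--Harris \cite{AH} and Kadets--Vogt \cite{KV}. The exceptional curves in degree $d\geqslant4$ were found by Debarre and Fahlaoui \cite{DF}. Kadets and Vogt ask in \cite[Section 7.1]{KV} whether the geometric forms of their genus bound and of their characterization of Debarre--Fahlaoui curves survive in positive characteristic. Our proofs of Lemma \ref{lem:abelian} and Proposition \ref{prop:DF} work in every characteristic.

Cadoret and Tamagawa \cite[Appendix]{CT} introduced the isogonality, called $\iota(X)$ below. They proved finiteness of points of degree at most $d$ when the gonality exceeds $2d$ and the isogonality exceeds $d$; see also \cite[Section 10]{CKK} and \cite{Ambrosi}. Theorem \ref{thm:frey} bounds the isogonality from below in terms of maps out of $X$ alone. Van Schaick \cite{vS} extended the classification for $d\leqslant5$ to function fields of characteristic $0$ under the hypothesis $\iota(X)>d$, and showed by an example on an abelian surface that $\iota(X)\leqslant d$ does not force a map of degree at most $d$ to a constant curve.

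Polygonal constructions are classical in the theory of Prym varieties; see Donagi \cite{Donagi}. The proof of Proposition \ref{prop:growth} follows the Castelnuovo strategy of \cite{AH,KV}. It uses generic twists, as in the theory of continuous linear systems \cite{BPS}, and a stabilizer argument in the spirit of the linear Kneser theorem \cite{HLX}. The proof of Proposition \ref{prop:nu} combines the geometric form of Mumford's gap inequality \cite{Mumford} with the submodularity of cut functions, which is familiar from graph theory.

\subsection{Structure of the paper}
Section \ref{sec:ML} uses the Mordell--Lang theorem to express $\mu$ geometrically. Section \ref{sec:genus} proves Theorem \ref{thm:genus}. In Section \ref{sec:moving} we study correspondences with constant curves and prove Theorem \ref{thm:frey}. Section \ref{sec:polygonal} contains the proofs of Theorems \ref{thm:prime}, \ref{thm:structure} and \ref{thm:examples}, and Section \ref{sec:DF} contains the proof of Theorem \ref{thm:small}. Section \ref{sec:questions} lists some open questions.

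\subsection{Notation}
Unless another field is named, varieties and maps are over $\Kbar$. Curves are nice, except for curves lying on a given variety, which may be singular. A constant curve comes with a chosen model over $k$. The genus of $X$ is $g$, its Jacobian is $JX$, and $W_dX\subset\Pic^d_X$ is the locus of effective classes. An \defi{abelian translate} is a translate of a positive-dimensional abelian subvariety. If $\gon X>d$, then $\Sym^dX\to W_dX$ is an isomorphism.

For a point $b$ of a curve $B$, let $H_b\subset\Sym^\nu B$ be the locus of divisors containing $b$. The \defi{degree} of a curve in $\Sym^\nu B$ is its intersection number with $H_b$. An irreducible curve in $\Sym^\nu B$ is \defi{admissible} if its general point is a reduced divisor and it lies in no $H_b$.

For a homomorphism $v$ of Jacobians, $v^\dagger$ is its dual. Traces are taken on $\ell$-adic Tate modules, with $\ell\neq p$. We use two theorems of Weil. The form $\tr(v^\dagger w)$ is positive definite, and a divisor $\Gamma$ on a product of two curves, with degrees $e_1,e_2$ over the factors and inducing $v$, satisfies
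\begin{equation}\label{eq:weil}
\Gamma^2=2e_1e_2-\tr(v^\dagger v).
\end{equation}

\section{Corollaries of Mordell--Lang}\label{sec:ML}

Let $S$ be an irreducible subvariety of an abelian variety $J/\Kbar$ that meets a finitely generated subgroup in a dense set. If $p=0$, then $S$ is a translate of an abelian subvariety \cite{Faltings}. If $p>0$, then $S$ is a translate of $\rho^{-1}(S_0)$, where $\rho\colon A'\to A''$ is a surjective homomorphism from an abelian subvariety of $J$ to a constant abelian variety, and $S_0\subset A''$ is defined over $k$ \cite[Theorem 1.1]{Hrushovski}.

\begin{lemma}\label{lem:ML}
Let $K$ be an infinite finitely generated field and let $X/K$ be a nice curve. Let $S\subset W_dX_\Kbar$ be an irreducible subvariety of positive dimension in which the $K$-points are dense.
\begin{enumerate}
\item The sum of $\max(\tau(X),1)$ copies of $S$ is a coset of the abelian subvariety $A$ generated by $S-S$.
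\item Either $S$ contains an abelian translate, or $p>0$ and some constant curve maps nontrivially to $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $JX(K)$ is finitely generated, so the case $p=0$ is immediate. Let $p>0$, and let $N$ be the reduced identity component of $\ker\rho$. Then $S$ is stable under $N$, we have $N\subset A\subset A'$, and $\dim A'/N\leqslant\tau(X)$. The dimensions of $S,\ S+S,\dots$ increase strictly until a coset of $A$ is reached. This proves (1).

If $N\neq0$, then $S$ contains an abelian translate. Otherwise $\rho$ is an isogeny. Choose $\rho'\colon A''\to A'$ with $\rho\rho'=[n]$ for some $n\geqslant1$. Then $[n]^{-1}(S_0)$ is defined over $k$, and $\rho'$ maps it finitely onto a translate of $S$. Any curve on it that is defined over $k$ proves (2).
\end{proof}

The \defi{isogonality} $\iota(X)$ is the least degree of a covering $Z\to B$ such that $B$ is constant and $Z$ dominates $X$. It is at most $\gon X$. Let $\alpha(X)$ be the least $d$ such that $W_dX$ contains an abelian translate, with $\alpha(\PP^1)=\infty$. A sum of two classes in an abelian translate is such a sum in infinitely many ways, so
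\begin{equation}\label{eq:frey}
\gon X\leqslant2\alpha(X).
\end{equation}
The next statement is essentially contained in \cite{CT} and \cite{vS}.

\begin{proposition}\label{prop:mu}
Over a function field, $\mu(X)=\min(\iota(X),\alpha(X))$.
\end{proposition}
\begin{proof}
A constant curve has infinitely many points over a finite extension of $K$: take its $k$-points if $p=0$, and the Frobenius iterates of a nonconstant point if $p>0$. The same holds for a nonzero abelian variety, since it has a nontorsion $\Kbar$-point \cite{FJ}. Hence $\mu\leqslant\min(\iota,\alpha)$.

Let $d=\mu(X)$ and suppose that $\iota(X)>d$, so that $\Sym^dX\simeq W_dX$. If $p=0$, then \cite[Theorem B]{vS} gives a degree $d$ cover of an abelian variety that dominates $X$. This abelian variety maps nontrivially to $\Sym^dX$, so $\alpha(X)\leqslant d$. If $p>0$, enlarge $K$ so that $W_dX$ has infinitely many $K$-points, and apply Lemma \ref{lem:ML}(2) to a component of their closure. A constant curve $B$ cannot map nontrivially to $\Sym^dX$, because a component of the universal divisor in $X\times B$ would show that $\iota(X)\leqslant d$. So again $\alpha(X)\leqslant d$.
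\end{proof}

We will use two standard facts about constant varieties.
\begin{enumerate}
\item[(C1)] A curve dominated by a constant curve is constant. Frobenius twists of constant curves are constant, so one may assume that the covering is separable. The claim then follows from the rigidity of abelian subvarieties in genus $1$, and from the de Franchis--Severi theorem \cite{Kani} in higher genus.
\item[(C2)] Let $\Gamma$ be an irreducible curve on a constant smooth projective surface, and suppose that $\Gamma$ is not defined over $k$. Then $\Gamma$ has a conjugate $\Gamma'\neq\Gamma$ under $\Aut(\Kbar/k)$. It lies in the same component of the Hilbert scheme, so it is algebraically equivalent to $\Gamma$. In particular $\Gamma^2\geqslant0$, and $\Gamma$ contains at most $\Gamma^2$ points defined over $k$.
\end{enumerate}
By (C1) and Proposition \ref{prop:mu}, we have $\mu(X)=1$ exactly when $X$ is constant or elliptic. Note also that a geometrically $d$-minimal curve with $d\geqslant2$ has gonality greater than $d$.

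\section{The genus bound}\label{sec:genus}

\subsection{Growth of linear systems}
The following proposition holds over any algebraically closed field. It allows nonreduced divisors and uses no uniform position theorem.

Let $A\subset JX$ be an abelian subvariety, and let $\Sigma$ be a set of effective divisors of degree $d$ whose classes lie in one coset $A_1$ of $A$. For $n\in\ZZ$, let $A_n\subset\Pic^{nd}_X$ be the $n$th multiple of this coset. Let $h(n)$ be the generic, hence minimal, value of $h^0$ on $A_n$, and put $\sigma(n):=h(n)-h(n-1)$.

\begin{proposition}\label{prop:growth}
Suppose that
\begin{enumerate}
\item[(a)] every finite subset of $X$ is disjoint from some member of $\Sigma$;
\item[(b)] the functions whose divisors lie in $\ZZ\Sigma$ generate the function field of $X$.
\end{enumerate}
If $h(n)>0$, then $\sigma(n)\geqslant1$, $\sigma(n+1)\geqslant\min(\sigma(n)+1,d)$, and
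\[g\leqslant\frac{d(d-1)}2+1+d(n-1).\]
\end{proposition}
\begin{proof}
Choose generators $f_1,\dots,f_r$ as in (b). Their divisors involve a finite nonempty subset $\Sigma_0\subset\Sigma$. Choose a class in $A_n$ with $h^0=h(n)$. Let $U\subset X$ be a dense open set that avoids the base points of this class and the members of $\Sigma_0$, and on which $(f_1,\dots,f_r)$ is an embedding. By (a) there is $D_0\in\Sigma$ contained in $U$. The $f_i$ generate the $d$-dimensional algebra $R=H^0(\mathcal{O}_{D_0})$ and are units in it.

For a divisor $E$ disjoint from $D_0$, let $V(E)\subset R$ be the image of the Riemann--Roch space of $E$. Its dimension is $h^0(E)-h^0(E-D_0)$. Take $E$ with general class in $A_n$, so that $h^0$ has its generic value on each of the finitely many classes used below. Then $\dim V(E)=\sigma(n)$. By semicontinuity $|E|$ has no base point in $D_0$, so $V(E)$ lies in no maximal ideal of $R$. In particular $\sigma(n)\geqslant1$.

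For $D\in\Sigma_0$ we have $V(E)\subset V(E+D)$, so $\sigma(n)\leqslant\sigma(n+1)$. Suppose that equality holds. Then
\[V(E)=V(E+D)=V(E+D-D')\qquad\text{for }D,D'\in\Sigma_0.\]
Each $\divi f_i$ has degree zero, so it is a sum of differences $D-D'$. Iterating gives
\[V(E)=V(E+\divi f_i)=f_i^{-1}V(E).\]
Thus $V(E)$ is an ideal of $R$, so $V(E)=R$ and $\sigma(n)=d$. This proves the second inequality.

It follows that $\sigma(n+j)\geqslant\min(j+1,d)$ for all $j\geqslant0$. For large $M$, Riemann--Roch gives
\[Md+1-g=h(M)\geqslant\sum_{j=n}^M\sigma(j)\geqslant(M-n+1)d-\frac{d(d-1)}2.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:CS}
Let $B$ be a curve of genus $h$. An admissible curve of degree $d$ in $\Sym^\nu B$ has geometric genus at most $d(d-1)/2+1+d(h-1)$.
\end{corollary}
\begin{proof}
Let $X$ be the normalization, let $D_b$ be the pullback of $H_b$ to $X$, and let $\Sigma=\{D_b:b\in B\}$. Each point of $X$ lies in finitely many $D_b$, so (a) holds. For a function $v$ on $B$, the norm $b_1+\dots+b_\nu\mapsto\prod v(b_i)$ has divisor $\sum_b\ord_b(v)D_b$ on $X$. Norms separate reduced divisors from one another, and they separate tangent vectors at reduced divisors. So (b) holds. Let $A$ be the image of $JB\to JX$. Every class of degree $h$ on $B$ is effective, so every class in $A_h$ is effective. Apply Proposition \ref{prop:growth} with $n=h$.
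\end{proof}

\subsection{Application to low degree points}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $\Sigma$ be an infinite set of degree $d$ points. If two of them are linearly equivalent, then $X$ has a degree $d$ map to $\PP^1_K$ and we are done. Otherwise shrink $\Sigma$ so that its classes are dense in an irreducible subvariety $S\subset W_dX_\Kbar$ of positive dimension.

The group $\Pic X$ is finitely generated. Choose $D_1,\dots,D_r\in\Sigma$ that generate the same subgroup as $\Sigma$. For every other $D\in\Sigma$ there is a function $f_D$ with divisor $D-\sum n_iD_i$. Let $\phi\colon X\to Y$ correspond to the subfield of $K(X)$ generated over $K$ by all functions with divisor in $\ZZ\Sigma$. The regular curve $Y$ is nice, because $\phi$ is faithfully flat.

For all but finitely many $D$, the point $\phi(D)$ differs from all $\phi(D_i)$. Since $f_D\in K(Y)$, such a $D$ is the pullback of the part of $\divi_Y(f_D)$ supported away from the $\phi(D_i)$. Hence $Y$ has infinitely many points of degree $d/\deg\phi$. It has finitely many of smaller degree, by the definition of $d$. If $\deg\phi\geqslant2$, this is the first alternative.

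If $\deg\phi=1$, then $\Sigma$ satisfies (a) and (b) on $X_\Kbar$. By Lemma \ref{lem:ML}(1), Proposition \ref{prop:growth} applies with $n=\max(\tau(X),1)$.
\end{proof}

From now on $K$ is a function field.

\begin{lemma}\label{lem:abelian}
Let $X$ be geometrically $d$-minimal with $d\geqslant2$, and let $A_1\subset W_dX$ be an abelian translate. Then the effective divisors $D_b$ with classes $b\in A_1$ satisfy (a) and (b). In particular $g\leqslant d(d-1)/2+1$.
\end{lemma}
\begin{proof}
No point lies in every $D_b$, since $\alpha(X)\geqslant d$. So a general $D_b$ avoids any given finite set.

Let $\phi\colon X\to Y$ correspond to the field generated by the functions in (b). Given $b,b_1\in A_1$, choose a general $b'\in A_1$ and put $b''=b+b_1-b'$. There is a function with zero divisor $D_b+D_{b_1}$ and polar divisor $D_{b'}+D_{b''}$. So $D_b+D_{b_1}$ is a pullback from $Y$. Taking the common part for two disjoint choices of $D_{b_1}$, we see that every $D_b$ is a pullback.

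Therefore $W_{d/\deg\phi}Y\cap(\phi^*)^{-1}(A_1)$ maps onto $A_1$. As $\phi^*$ is finite, $W_{d/\deg\phi}Y$ contains a component of $(\phi^*)^{-1}(A_1)$, which is an abelian translate. Minimality gives $\deg\phi=1$. Now apply Proposition \ref{prop:growth} with $n=1$.
\end{proof}

\section{Moving correspondences}\label{sec:moving}

By \eqref{eq:frey} and Lemma \ref{lem:abelian}, the case left to study is $\mu=\iota$.

\begin{setup}\label{setup}
The curve $X$ is geometrically $d$-minimal and $d=\iota(X)\geqslant2$. Among all diagrams of coverings
\[B\xleftarrow{\ \pi\ }Z\xrightarrow{\ f\ }X\]
with $B$ constant and $\deg\pi=d$, we fix one for which $\nu:=\deg f$ is least. We put
\[D_b:=f_*\pi^*b,\qquad E_x:=\pi_*f^*x,\qquad u:=f_*\pi^*\colon JB\to JX,\qquad e:=d(\nu-1).\]
\end{setup}

\subsection{Consequences of minimality}

\begin{lemma}\label{lem:minimal}
In Setup \ref{setup}, the maps $\pi$ and $f$ are separable, and $Z$ is birational to its image in $X\times B$. The map $b\mapsto D_b$ is generically injective. The map $x\mapsto E_x$ is birational onto an admissible curve of degree $d$ in $\Sym^\nu B$, and $\nu\geqslant2$.
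\end{lemma}
\begin{proof}
If $Z$ were not birational to its image, then the normalization of the image would have degree less than $d$ over $B$. If $\pi$ were inseparable, it would factor through a map $Z\to B^{(1/p)}$ of degree $d/p$. Both contradict $\iota(X)=d$. If $f$ were inseparable, we would obtain a diagram $B^{(p)}\leftarrow Z^{(p)}\to X$ with degrees $d$ and $\nu/p$, contrary to the choice of $\nu$. So $D_b$ and $E_x$ are reduced for general $b$ and $x$.

Let $B'$ be the normalization of the image of $b\mapsto D_b$ in $\Sym^dX$. It is constant by (C1). The image $Z'$ of $Z$ in $X\times B'$ lies in the universal divisor, so its degree over $B'$ is at most $d$, and hence equal to $d$. Its degree over $X$ is then $\nu/\deg(B\to B')$. Thus $B=B'$.

Let $Y$ be the normalization of the image of $x\mapsto E_x$, and let $n$ be the degree of $X\to Y$. The universal divisor on $Y\times B$ pulls back to the image of $Z$, so it has degree $d/n$ over $B$. Hence $\mu(Y)\leqslant d/n$, and minimality gives $n=1$. Finally, $\nu=1$ would make $X\simeq B$ constant.
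\end{proof}

Let $C$ be the divisor on $B\times B$ obtained by pushing forward the nondiagonal components of $Z\times_XZ$. Its general points are the pairs of distinct points of a divisor $E_x$. It is symmetric, has degree $e$ over each factor, and induces the endomorphism $u^\dagger u-d$ of $JB$.

\begin{lemma}\label{lem:moving}
Every component of $C$ is separable over both factors, and no component is defined over $k$.
\end{lemma}
\begin{proof}
Let $W$ be a nondiagonal component of $Z\times_XZ$, with image $\Gamma\subset B\times B$. Both maps $W\to B$ are separable, hence so are $W\to\Gamma$ and the projections of $\Gamma$. A general point of $W$ is determined by a triple $(x,b,b')$ with $b\neq b'$ and $x\in D_b\cap D_{b'}$. Since $D_b\neq D_{b'}$, the map $W\to\Gamma$ has degree less than $d$. As $W$ dominates $X$ and $\iota(X)=d$, the normalization of $\Gamma$ is not constant.
\end{proof}

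\begin{corollary}\label{cor:gonB}
We have $C^2\geqslant0$, $\gon B\leqslant2e$ and $\gon X\leqslant2de$.
\end{corollary}
\begin{proof}
The first claim follows from (C2). Let $\Gamma$ be a component of $C$ and let $\Gamma'$ be as in (C2). An algebraically trivial line bundle on $B\times B$ is a tensor product of pullbacks from the two factors. So the class of $\Gamma(b)-\Gamma'(b)$ does not depend on $b$, and
\[\Gamma(b)+\Gamma'(b')\sim\Gamma(b')+\Gamma'(b).\]
For general $b,b'$, the divisor $\Gamma(b)$ is disjoint from the right side. Hence there is a covering $z\colon B\to\PP^1$ of degree at most $2e$. The divisors $f_*\pi^*z^*c$, for $c\in\PP^1$, are linearly equivalent and not all equal, and they have degree at most $2de$.
\end{proof}

\subsection{The number of divisors through a point}

\begin{proposition}\label{prop:nu}
In Setup \ref{setup}, either $g<64d^4\lambda^4$ or $\nu<8d^2\lambda^2$.
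\end{proposition}
\begin{proof}
By \eqref{eq:weil} and $C^2\geqslant0$, we have $\tr\bigl((u^\dagger u-d)^2\bigr)\leqslant2e^2$. The eigenvalues of $u^\dagger u$ are real, and at most $2g$ of them are nonzero. The Cauchy--Schwarz inequality, applied to the nonzero ones, gives
\begin{equation}\label{eq:trace}
\tr(u^\dagger u)\leqslant2gd+2e\sqrt g.
\end{equation}

Let $F$ be an algebraic closure of $\Kbar(B)$. Call an $F$-point of $B$ or $X$ generic if it is not defined over $\Kbar$. By Lemma \ref{lem:minimal}, for generic $b$ and $x$ the divisors $D_b$ and $E_x$ are sets of distinct generic points. Moreover, distinct generic points $x,y$ have $E_x\neq E_y$, so there is a generic $b'$ with $x\in D_{b'}$ and $y\notin D_{b'}$.

Start with $S_0=D_{b_0}$ for a generic $b_0$. If $S_i$ has at least two elements, choose a generic $b_{i+1}$ such that $S_i\cap D_{b_{i+1}}$ and $S_i\smallsetminus D_{b_{i+1}}$ are both nonempty. Let $S_{i+1}$ be the smaller of these two sets. After at most $\log_2d$ steps we reach a single point.

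Choose a curve $W$ over whose function field all the $b_i$ and all points of the $D_{b_i}$ are defined, and view these points as maps from $W$. If $x\in D_b$, then $(x,b)$ factors through $Z$, so $\deg x=(\nu/d)\deg b$. Every $D_{b_i}$ meets $D_{b_0}$. So all our maps $x\colon W\to X$ have the same degree $N$, and all $b_i$ have degree $dN/\nu$.

Give $\operatorname{Hom}(JW,JX)$ the inner product $\langle v,w\rangle=\tr(v^\dagger w)/(2gN)$, and identify a set $S$ of our maps with $\sum_{x\in S}x_*$. Then $\|x\|=1$. The graphs of distinct maps $x,y$ have intersection number $2N-\tr(x_*y^*)\geqslant0$, so
\begin{equation}\label{eq:mumford}
\langle x,y\rangle\leqslant1/g\qquad\text{for }x\neq y.
\end{equation}
The set $D_{b_i}$ corresponds to $u\circ(b_i)_*$. Its norm $\rho$ is independent of $i$, and \eqref{eq:trace} gives
\begin{equation}\label{eq:rho}
\rho^2=\frac{d}{2g\nu}\tr(u^\dagger u)\leqslant\frac{d^2}{\nu}+\frac{d^2}{\sqrt g}.
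\end{equation}

Put $S=S_i$, $T=D_{b_{i+1}}$, $S'=S\smallsetminus T$ and $T'=T\smallsetminus S$. Bilinearity gives
\begin{align*}
\|S\cap T\|^2+\|S\cup T\|^2&=\|S\|^2+\|T\|^2+2\langle S',T'\rangle,\\
\|S'\|^2+\|T'\|^2&=\|S-T\|^2+2\langle S',T'\rangle.
\end{align*}
The sets $S'$ and $T'$ are disjoint, so $\langle S',T'\rangle\leqslant d^2/g$ by \eqref{eq:mumford}. For either choice of $S_{i+1}$ we obtain
\[\|S_{i+1}\|\leqslant\|S_i\|+\rho+d\sqrt{2/g}.\]
The first set has norm $\rho$ and the last has norm $1$. Therefore $1\leqslant\lambda\bigl(\rho+d\sqrt{2/g}\bigr)$.

If $g\geqslant64d^4\lambda^4$ and $\nu\geqslant8d^2\lambda^2$, then $\rho\leqslant1/(2\lambda)$ by \eqref{eq:rho}, and $d\sqrt{2/g}<1/(2\lambda)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frey}]
First let $X$ be geometrically $d$-minimal with $d\geqslant2$. Then $g\geqslant2$, so $\gon X\leqslant g$. If $d=\alpha(X)$, use \eqref{eq:frey}. Otherwise we are in Setup \ref{setup}. By Proposition \ref{prop:nu} and Corollary \ref{cor:gonB}, either $\gon X\leqslant g<64d^4\lambda^4$, or $\gon X\leqslant2de<16d^4\lambda^2$.

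In general, choose a covering $\phi\colon X\to Y$ of largest degree with $d=\deg\phi\cdot\mu(Y)$, allowing degree $1$. Then $Y$ is geometrically $\mu(Y)$-minimal. If $\mu(Y)\geqslant2$, apply the first case to $Y$ and use $\gon X\leqslant\deg\phi\cdot\gon Y$. If $\mu(Y)=1$, then $Y$ is constant or elliptic, and in the second case $\gon X\leqslant2d$.
\end{proof}

\section{Polygonal curves}\label{sec:polygonal}

Let $\psi\colon B\to B_0$ be a separable covering of degree $m$, and let $Y\subset\Sym^\nu B_0$ be an admissible curve of degree $d_0$. The induced map $\Sym^\nu B\to\Sym^\nu B_0$ is finite and flat of degree $m^\nu$. It is \'etale over the general point of $Y$, and it pulls $H_{b_0}$ back to a sum of $m$ divisors $H_b$. So the preimage of $Y$ is a curve of degree $m^{\nu-1}d_0$.

\begin{definition}\label{def:polygonal}
Suppose that $\psi$ is defined over $k$, that $m\geqslant2$ and $\nu\geqslant2$, and that the preimage of $Y$ is irreducible. Its normalization is a \defi{polygonal curve of degree $m^{\nu-1}d_0$}.
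\end{definition}

A polygonal curve of degree $d$ has $\mu\leqslant d$, because the divisors cut out by the $H_b$ are parametrized by the constant curve $B$.

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Assume that (1) and (3) fail. By Lemma \ref{lem:abelian} and Proposition \ref{prop:mu} we are in Setup \ref{setup}, and by Proposition \ref{prop:nu} we have $e<8d^3\lambda^2$. Gonality does not change under extensions of algebraically closed fields. So Corollary \ref{cor:gonB} gives a covering $B\to\PP^1$ defined over $k$, of degree $n\leqslant2e$. Since $p=0$ or $p>n$, it is separable and tamely ramified. Let $\widetilde B\to\PP^1$ be its Galois closure, with group $\mathcal{G}$, and write $B=\widetilde B/\mathcal{H}$. All branch points lie in $\PP^1(k)$.

\smallskip\noindent\textbf{Step 1: the curve $B_0$.}
Let $\Gamma\subset\PP^1\times\PP^1$ be the reduced image of $C$. It has bidegree $(r,r)$ with $r\leqslant ne$. By Lemma \ref{lem:moving}, its components are separable over both factors. None of them is defined over $k$, since the components of the preimage of a curve defined over $k$ are again defined over $k$.

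Call $c\in\PP^1(k)$ \defi{good} if the first projection $\Gamma\to\PP^1$ is \'etale over $c$ and no point of $\Gamma$ over $c$ is defined over $k$. The discriminant of the projection is nonzero of degree $2r(r-1)$. By (C2), the curve $\Gamma$ contains at most $2r^2$ points defined over $k$. So all but at most $4r^2$ points of $\PP^1(k)$ are good.

Let $\mathcal{N}\subset\mathcal{G}$ be the normal subgroup generated by the inertia groups of all points of $\widetilde B$ over good points. Put $B_0:=\widetilde B/\mathcal{N}\mathcal{H}$. The covering $B_0\to\PP^1$ is tame, has degree at most $n$, and is unramified over good points. By Riemann--Hurwitz, its genus $h_0$ satisfies
\[h_0\leqslant2r^2n\leqslant16e^5<2^{19}d^{15}\lambda^{10}.\]

\smallskip\noindent\textbf{Step 2: monodromy.}
Let $\mathcal{T}\subset\widetilde B^\nu$ be the preimage of the curve $\{E_x\}\subset\Sym^\nu B$. We claim that every irreducible component $T$ of $\mathcal{T}$ is stable under $\mathcal{N}^\nu$.

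The map $\widetilde B^\nu\to\Sym^\nu B$ is finite and flat, so $T$ is a curve dominating $\{E_x\}$. Let $T_0$ be its image in $(\PP^1)^\nu$. The coordinates $z_1,\dots,z_\nu$ are nonconstant on $T_0$, and $(z_j,z_i)\in\Gamma$ for $i\neq j$. The function field of $T$ is Galois over that of $T_0$, and the Galois group is the stabilizer of $T$ in $\mathcal{G}^\nu$.

Fix an index $j$, a good point $c$, and a point $\tilde c\in\widetilde B$ over $c$, with inertia group $I$. Choose a point $P$ of the normalization of $T$ whose $j$th coordinate is $\tilde c$. Let $P_0$ be its image in the normalization of $T_0$, and let $I_P$ be its inertia group over $T_0$.

For $i\neq j$, the point $z_i(P)$ is not in $\PP^1(k)$, so it is not a branch point. Hence $I_P$ is contained in the copy of $I$ in the $j$th factor of $\mathcal{G}^\nu$. On the other hand, $\Gamma$ is \'etale over $c$, so near $P_0$ every $z_i$ is a Laurent series in a local parameter of the $z_j$-line at $c$. Thus $z_j$ is unramified at $P_0$, and $|I_P|$ is the ramification index of $z_j$ at $P$. This index is at least $|I|$, because $z_j$ factors through $\widetilde B$. Therefore $I_P=I$. Letting $j$ and $\tilde c$ vary proves the claim.

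\smallskip\noindent\textbf{Step 3: conclusion.}
By construction $\mathcal{T}$ is stable under $\mathcal{H}^\nu$ and under permutations of the factors. With Step 2, it follows that $\mathcal{T}$ is a union of fibers of $\widetilde B^\nu\to\Sym^\nu B_0$. So the curve $\{E_x\}$ is the full preimage of its image $Y\subset\Sym^\nu B_0$.

The coordinates $z_i$ are nonconstant, and they are distinct because the diagonal is defined over $k$ and so is not a component of $\Gamma$. Hence $Y$ is admissible. If $d_0$ is its degree and $m=\deg(B\to B_0)$, then $d=m^{\nu-1}d_0$. By Corollary \ref{cor:CS}, the geometric genus of $Y$ is at most $d^2+dh_0\leqslant G(d)$. Since $g>G(d)$, we have $m\geqslant2$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
In case (1) of Theorem \ref{thm:structure} we have $\deg\phi=d$ and $\mu(Y)=1$, so $Y$ is constant or elliptic. In case (2), the equality $d=m^{\nu-1}d_0$ forces $m=d$, $\nu=2$ and $d_0=1$. The preimage of $Y$ in $B_0\times B_0$ is symmetric of bidegree $(1,1)$ and contains no fiber. So it is the graph of an involution $\gamma$. This involution is not defined over $k$, because $X$ is not constant. Every automorphism of a constant curve of genus at least $2$ is defined over $k$, so $B_0$ has genus at most $1$.
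\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Let $k=\bar\FF_p$. Consider smooth curves $B\subset\PP^1\times\PP^1$ over $k$ of bidegree $(d,n)$, with $n$ so large that their genus $h$ exceeds $d^4$. For general $B$, the degree $d$ projection $\psi\colon B\to\PP^1$ is simply branched, since a worse fiber over a given point imposes two conditions.

We may also require $JB$ to be simple, by the argument of \cite{CO}. Indeed, the geometric $\ell$-adic monodromy of this family is open in the symplectic group, by \cite[Th\'eor\`eme 5.10]{Deligne} applied to a Lefschetz pencil. So the arithmetic monodromy group contains a nonempty open set of elements all of whose powers have irreducible characteristic polynomial, and Chebotarev's theorem gives an absolutely simple fiber. Fix such a curve $B$, and choose the coordinate on $\PP^1$ so that $0$ and $\infty$ are not branch points.

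Let $C_t\subset B\times B$ be the curve $\psi(b)\psi(b')=t$, and let $X_t\subset\Sym^2B$ be its quotient by the exchange of factors. The $X_t$ form a pencil of ample, hence connected, divisors with $d^2$ transversal base points. For $t\neq0,\infty$, the curve $C_t$ is the fiber product of $\psi$ and $t/\psi$. It is singular only where both maps ramify, and there it has a node. The curves $C_0$ and $C_\infty$ are reduced unions of fibers. So every $X_t$ is nodal, and the generic member $X$ is smooth. It is defined over some $\FF_{p^r}(t)$, and it equals $X(\psi,\gamma)$ for $\gamma(z)=t/z$. In particular $\mu(X)\leqslant d$.

The generic curve $C=C_t$ has $2g(C)-2=2d^2+4d(h-1)$ by adjunction, and $C\to X$ has $2d$ ramification points. Hence
\begin{equation}\label{eq:exgenus}
g=\frac{d(d-1)}2+1+d(h-1).
\end{equation}

\smallskip\noindent\textbf{Step 1: $\tau(X)=h$.}
Let $u\colon JB\to JX$ be induced by $B\leftarrow C\to X$. The divisor $C$ is linearly equivalent to a sum of fibers, so $u^\dagger u=d$. Thus $u$ has finite kernel.

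Conversely, the largest isotrivial abelian subvariety of $JX$ has finite monodromy over $k(t)$. Since all fibers are nodal, its local monodromies are also unipotent, hence trivial. As $\PP^1$ is simply connected, its monodromy is trivial. The monodromy invariants in $H^1(X)$ come from the total space of the pencil, a blowup of $\Sym^2B$, whose first Betti number is $2h$. So this subvariety is $u(JB)$ and $\tau(X)=h$. Since $h<g$, the curve $X$ is not constant.

\smallskip\noindent\textbf{Step 2: every separable covering $\phi\colon X\to Y$ of degree at least $2$ has $\tau(Y)=0$.}
Otherwise $\phi^*JY$ contains the simple abelian variety $u(JB)$. Dually, $u^\dagger(\ker\phi_*)$ is finite. On a nondiagonal component of $X\times_YX$, the class $u^\dagger(x-x')$ is therefore a fixed torsion point $\beta\in JB(k)$. This class is the difference of the images of $x$ and $x'$ in $W_2B$. The map $X\to W_2B$ is generically injective, so $\beta\neq0$.

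Hence the image of $X$ lies in $W_2B\cap(W_2B+\beta)$. This set is defined over $k$. It has dimension at most $1$, since a translation preserving $W_2B$ would preserve the theta divisor. So $X$ is constant, a contradiction.

Every covering is a separable one followed by a power of Frobenius, and Frobenius twists preserve $\tau$, $\mu$ and constancy. It follows that $X$ covers no constant curve of positive genus.

\smallskip\noindent\textbf{Step 3: gonality.}
The function $w=\psi(b)+\psi(b')$ has degree $d^2$ on $X$. The pullback of $w\colon X\to\PP^1$ along $z\mapsto z+t/z$ is $C\to\PP^1$. The maps $\psi$ and $t/\psi$ are simply branched with disjoint branch loci, so the monodromy group of $C\to\PP^1$ is $S_d\times S_d$ acting on $\{1,\dots,d\}^2$. Its proper intermediate covers are the two copies of $B$ and, if $d=2$, one further double cover with $4h+4$ branch points.

An intermediate cover of $w$ pulls back to one that is preserved by the exchange of factors, and this exchange swaps the two copies of $B$. So every curve between $X$ and the $w$-line, other than the $w$-line itself, has genus at least $h$. If $v$ is a nonconstant function of degree at most $d^2$ on $X$, then $\Kbar(v,w)$ has genus at most $(d^2-1)^2<h$, so $v\in\Kbar(w)$. Thus $\gon X=d^2$, and $X$ has exactly one pencil of that degree.

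\smallskip\noindent\textbf{Step 4: minimality.}
Suppose that $\mu(X)=\deg\phi\cdot\mu(Y)$ for a covering $\phi\colon X\to Y$ of degree at least $2$. Then $\phi$ is separable, since removing a Frobenius factor would lower the right side. So $\tau(Y)=0$. Every family of divisors on $Y$ parametrized by a constant curve then lies in one linear system, so $\iota(Y)=\gon Y$. By \eqref{eq:frey} we get $\gon Y\leqslant2\mu(Y)$, and so $d^2=\gon X\leqslant2d$. This forces $d=2$ and $Y$ elliptic. But then $X$ has infinitely many pencils of degree $4$, contrary to Step 3.

So $X$ is geometrically $\mu(X)$-minimal. Apply Theorem \ref{thm:genus} over a finite extension for which $\min\delta=\mu(X)$. Comparison with \eqref{eq:exgenus} gives $\mu(X)\geqslant d$, and hence $\mu(X)=d$.
\end{proof}

\section{Debarre--Fahlaoui curves}\label{sec:DF}

Let $A$ be an elliptic curve. On $\Sym^2A$, let $H$ be the numerical class of $H_b$ and let $F$ be the class of a fiber of the addition map. These classes generate the numerical Picard group, with $H^2=H\cdot F=1$ and $F^2=0$. Following \cite{KV}, a \defi{Debarre--Fahlaoui curve} is an integral curve of class $(d+m)H-mF$ with $1\leqslant m\leqslant d$.

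\begin{proposition}\label{prop:DF}
Let $X$ be geometrically $d$-minimal with $d\geqslant3$, and let $A_1\subset W_dX$ be a translate of an abelian variety $A\neq0$. Define $\sigma$ as in Section \ref{sec:genus}. If $\sigma(2)=2$, then $A$ is an elliptic curve and $X$ is birational to a Debarre--Fahlaoui curve on $\Sym^2A$.
\end{proposition}
\begin{proof}
Identify $A_1$ with $A$. It embeds in $\Sym^dX$; let $Z\subset X\times A$ be the universal divisor, with fibers $D_b\subset X$ and $E_x\subset A$.

The divisor $Z$ is integral. Otherwise a proper summand of $Z$ would give a nonconstant map from $A$ to $W_{d'}X$ with $d'<d$. It is separable over $A$. Otherwise every $D_b$ would be divisible by $p$, and $W_{d/p}X$ would contain a component of $[p]^{-1}A_1$. Finally, the map $x\mapsto E_x$ to the Hilbert scheme of $A$ is birational onto its image. Otherwise the $D_b$ would be pulled back from the normalization of that image, contrary to minimality.

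Fix a general $b_0\in A$, write $D_{b_0}=x_1+\dots+x_d$, and put $E_i=E_{x_i}$. These divisors are distinct. Their scheme-theoretic intersection is a fiber of the embedding $A\to\Sym^dX$, so it is the reduced point $b_0$.

For $c\in A$, the divisors $D_b+D_{c-b}$ have a class $L_c$ independent of $b$. So they are cut out by a section of a line bundle $L_c\boxtimes M_c$ on $X\times A$. The restrictions of this section to the $x_i\times A$ cut out the divisors
\[Q_i(c):=E_i+(c-E_i),\]
where $c-E_i$ is the image of $E_i$ under $b\mapsto c-b$. These restrictions span a space of dimension at most the rank of $H^0(L_c)\to H^0(L_c|_{D_{b_0}})$. For general $c$ this rank is $\sigma(2)=2$. Linear dependence is a closed condition, so the $Q_i(c)$ lie in a pencil for every $c$. Therefore
\begin{equation}\label{eq:pencil}
Q_i(c)\neq Q_j(c)\ \Longrightarrow\ Q_i(c)\cap Q_j(c)\subset Q_l(c)\text{ for all }l,\text{ as schemes.}
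\end{equation}

Let $i\neq j$ and $b\in E_i\cap E_j$. For general $c$ we have $Q_i(c)\neq Q_j(c)$, and no $c-E_l$ contains $b$. So \eqref{eq:pencil} shows that $E_i\cap E_j=\bigcap_lE_l$ near $b$. Thus $E_i\cap E_j$ is the reduced point $b_0$, and $\dim A\leqslant2$. If $\dim A=2$, then $E_i^2=E_i\cdot E_j=1$, whereas self-intersection numbers on an abelian surface are even. Hence $A$ is an elliptic curve.

All points of a general $E_x$ have the same multiplicity, and it is $1$ because $E_1\cap E_2$ is reduced. Let $\nu=\deg E_x$; then $\nu\geqslant2$ because $E_1\neq E_2$. The sets $F_i=E_i\smallsetminus\{b_0\}$ are pairwise disjoint.

Take $a_1\in F_1$ and $a_2\in F_2$, and put $c=a_1+a_2$. The point $a_1$ lies in $Q_1(c)$ and $Q_2(c)$, but not in $Q_3(c)$. By \eqref{eq:pencil}, $Q_1(c)=Q_2(c)$, and so $F_1=c-F_2$. The translate $F_1-a_1=a_2-F_2$ is therefore independent of $a_1\in F_1$. This means that $F_1$ is a coset of a subgroup of order $\nu-1$.

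There are finitely many such subgroups, and $(x_1,b_0)$ is a general point of the irreducible curve $Z$. So for general $x$, the sets $E_x\smallsetminus\{b\}$ with $b\in E_x$ are all cosets of one subgroup. If $\nu\geqslant3$, two of them would be distinct and yet meet. Hence $\nu=2$.

Thus $X$ is birational to a curve of degree $d$ on $\Sym^2A$, of some class $(d+m)H-mF$. The addition map has degree $d+m$ on $X$. This is nonzero because $X$ is not rational, so $m\geqslant1$ by minimality. The general orbits of $A$ on $\Sym^2A$ have class $4H-2F$, and intersecting with them gives $m\leqslant d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
A curve with $\mu=1$ and $\tau\leqslant1$ has genus at most $1$. This settles $d=1$.

Let $X$ be geometrically $d$-minimal with $d\geqslant2$. If $\iota(X)=d$, then in Setup \ref{setup} the image $u(JB)$ is nonzero, because $\gon X>d$. So it is an elliptic curve, and the classes of the $D_b$ fill out a translate of it. Thus $W_dX$ contains an abelian translate in all cases, and Lemma \ref{lem:abelian} applies.

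Since $d<\gon X\leqslant(g+3)/2$, we have $g\geqslant2d-1$. Together with $g\leqslant d(d-1)/2+1$, this gives $d\geqslant4$. If $X$ is not birational to a Debarre--Fahlaoui curve, then $\sigma(2)\geqslant3$ by Propositions \ref{prop:growth} and \ref{prop:DF}. Hence $\sigma(j)\geqslant\min(j+1,d)$ for $j\geqslant2$. As $h(0)=0$ and $\sigma(1)=1$, Riemann--Roch gives
\[g-1=\sum_{j\geqslant1}(d-\sigma(j))\leqslant(d-1)+\frac{(d-2)(d-3)}2=\frac{(d-1)(d-2)}2+1.\]
This proves (1).

For $d=4,5$, the bound in (1) is less than $2d-1$. So the only geometrically $d$-minimal curves with $2\leqslant d\leqslant5$ and $\tau\leqslant1$ are birational to Debarre--Fahlaoui curves, and they have $d\geqslant4$. A curve with $2\leqslant d\leqslant5$ that is not geometrically $d$-minimal is a degree $d/d'$ cover of a geometrically $d'$-minimal curve $Y$, where $d'\leqslant2$ and $\tau(Y)\leqslant1$. Hence $d'=1$ and $Y$ has genus at most $1$. This proves (2).
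\end{proof}

\section{Questions and Problems}\label{sec:questions}

\subsection{Geometric questions}
The best exponent in Theorem \ref{thm:frey} lies between $2$ and $4$. The curves $X(\psi,\gamma)$ of Theorem \ref{thm:prime} have a map of degree $d^2$ to the rational curve $B_0/\gamma$.

\begin{question}
Is the gonality of a geometrically $d$-minimal curve with $d\geqslant2$ at most a constant times $d^2$?
\end{question}

In the proof of Theorem \ref{thm:structure}, the hypothesis on $p$ serves to make $B\to\PP^1$ tame, so that the genus of $B_0$ is controlled by the number of its branch points.

\begin{question}
Does Theorem \ref{thm:structure} hold in every characteristic, or does wild ramification produce further geometrically $d$-minimal curves of unbounded genus?
\end{question}

\subsection{Arithmetic questions}
Theorem \ref{thm:prime} describes the curves with potentially infinitely many quadratic points outside a bounded range of genera and characteristics.

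\begin{problem}
List all geometrically $2$-minimal curves over global function fields, and determine which of their forms over a given field $K$ have infinitely many quadratic points.
\end{problem}

\begin{thebibliography}{CKK15}

\bibitem[AH91]{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem[Amb17]{Ambrosi} E. Ambrosi, \emph{A uniform open image theorem for $\ell$-adic representations in positive characteristic}, arXiv:1711.06132.

\bibitem[BPS20]{BPS} M. \'A. Barja, R. Pardini and L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem[CT16]{CT} A. Cadoret and A. Tamagawa, \emph{Gonality of abstract modular curves in positive characteristic}, Compositio Math. \textbf{152} (2016).

\bibitem[CO01]{CO} C.-L. Chai and F. Oort, \emph{A note on the existence of absolutely simple Jacobians}, J. Pure Appl. Algebra \textbf{155} (2001), 115--120.

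\bibitem[CKK15]{CKK} G. Cornelissen, F. Kato and J. Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. \textbf{361} (2015).

\bibitem[DF93]{DF} O. Debarre and R. Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. \textbf{88} (1993), 235--249.

\bibitem[Del74]{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[Don92]{Donagi} R. Donagi, \emph{The fibers of the Prym map}, in Curves, Jacobians, and abelian varieties, Contemp. Math. \textbf{136} (1992), 55--125.

\bibitem[Fal94]{Faltings} G. Faltings, \emph{The general case of S. Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Fre94]{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

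\bibitem[FJ74]{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. \textbf{28} (1974), 112--128.

\bibitem[HS91]{HS} J. Harris and J. Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem[HLX02]{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[Hru96]{Hrushovski} E. Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.

\bibitem[KV25]{KV} B. Kadets and I. Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. \textbf{460} (2025), 110021.

\bibitem[Kan86]{Kani} E. Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.

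\bibitem[Mum65]{Mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem[vS26]{vS} S. van Schaick, \emph{Points of low degree on curves over function fields}, arXiv:2604.02975.

\end{thebibliography}
\end{document}
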